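\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\trdeg}{trdeg}

\title{The Nash problem of arcs and Newton non-degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the families of arcs, in the sense of Nash, on Newton non-degenerate singularities of any dimension and any characteristic. The result applies to complete intersections in affine toric varieties, whether the singularities are isolated or not. For an isolated hypersurface singularity, the families are read off the Newton polyhedron by means of one inequality. We make the answer explicit for Brieskorn--Pham singularities. The theorem of Pl\'enat and Spivakovsky on $\mathbf{E_6}$ is then a computation of a few lines.
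\end{abstract}

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed, of arbitrary characteristic.

Let $X$ be a reduced scheme of finite type over $\Bbbk$ and let $Z$ be a closed subset. The main cases are $Z=\Sing X$ and $Z$ a point.

\begin{df}
An \textbf{arc} is a morphism $\Spec k'[[t]]\to X$, where $k'$ is a field containing $\Bbbk$. Its \textbf{centre} is the image of the closed point. A \textbf{family of arcs} is an irreducible component of the space of arcs which are centred in $Z$ and are not contained in $\Sing X$.
\end{df}

Nash \cite{Na} attached to each family through $\Sing X$ an essential divisor over $X$. The resulting Nash map is injective, and he asked whether it is onto. As the answer can be negative, the problem has taken the following form.

\begin{problem}\label{problem}
Find the families of arcs, that is, the image of the Nash map.
\end{problem}

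Pl\'enat and Spivakovsky \cite{PS} proved that the Nash map is bijective for the singularity $\mathbf{E_6}$, as an instance of a program for two-dimensional hypersurfaces. Bijectivity was then proved for all surfaces in characteristic $0$ by Fern\'andez de Bobadilla and Pe Pereira \cite{FP}, and for rational double points in every characteristic by de Fernex and Wang \cite{dFW}. It fails in dimension three and higher \cite{IK,dF,JK}. There the main general result is due to de Fernex and Docampo \cite{dFD}: in characteristic $0$, the exceptional divisors of a minimal model lie in the image. They need not exhaust it, and over a terminal singularity there are none. Problem \ref{problem} has been solved in every dimension for some special classes. These include toric varieties \cite{IK}, quasi-ordinary hypersurfaces \cite{Is2,GP}, singularities of type $cA$ \cite{JK}, and non-rational normal varieties with a torus action of complexity one \cite{BLM}.

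We solve it for Newton non-degenerate singularities, in every dimension. In characteristic $0$, this class contains the general singularity with any given Newton polyhedra.

Let $\sigma\subset\mathbb R^n$ be a strictly convex rational polyhedral cone, let $\Gamma=\sigma\cap\Z^n$, and let $U_\sigma\supset T=(\Bbbk^*)^n$ be the affine toric variety of $\sigma$. For $w\in\Gamma$, write $t^w$ for the corresponding one-parameter subgroup. The map $p_w(u)=\lim_{t\to0}t^wu$ sends $T$ onto an orbit $O_w\subset U_\sigma$.

Let $f_1,\dots,f_c$ be non-zero Laurent polynomials, and let $X$ be the closure in $U_\sigma$ of their common zero set in $T$. Let $h_i(w)$ be the least $w$-weight of a monomial of $f_i$, and let $f_{i,w}$ be the sum of the terms of that weight. Put
$$
d=n-c,\qquad h=h_1+\dots+h_c,\qquad X_w=\{f_{1,w}=\dots=f_{c,w}=0\}\subset T .
$$
We allow $Z$ to be any closed subset of $U_\sigma$. Following \cite{Ko,Kh}, we call the equations \textbf{non-degenerate along $Z$} if, for each $w\in\Gamma$ such that $O_w$ meets $Z$, the differentials $df_{1,w},\dots,df_{c,w}$ are independent at every point of $X_w$. When $Z$ is the origin of $\A^n$, this is the usual condition on compact faces.

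\begin{df}
A \textbf{decomposition} of $w\in\Gamma$ is an expression $w=w_0+w_1+\dots+w_s$ with $s\ge1$, $w_0\in\Gamma$ and $w_1,\dots,w_s\in\Gamma\setminus\{0\}$. Its \textbf{defect} is the non-negative integer
$$
\delta=h(w)-h(w_0)-\dots-h(w_s).
$$
\end{df}

For an irreducible closed subset $V\subset X_w$, let $N(w,V)$ be the set of arcs on $X$ of the form $t^wu(t)$ with $u(0)\in V$. Our main result is the following.

\begin{thm}\label{main}
Assume that $Z$ is $T$-invariant and that the equations are non-degenerate along $Z$. Let $\Lambda=\{w\in\Gamma\ |\ O_w\subset Z\}$. Call $w\in\Lambda$ \textbf{rigid} if every decomposition of $w$ with $w_0\in\Lambda$ satisfies
$$
\delta\ge s .
$$
Then the families of arcs centred in $Z$ are exactly the closures of the sets $N(w,V)$, where $w$ is rigid and $V$ is an irreducible component of $X_w$.
\end{thm}

When $c=0$ the rigid vectors are the minimal elements of $\Lambda$, and we recover the description of Ishii and Koll\'ar. For hypersurfaces, write $|w|$ for the sum of the coordinates of $w$, and compare vectors coordinate by coordinate.

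\begin{cor}\label{hyp}
Let $f\in\Bbbk[x_1,\dots,x_n]$, $n\ge3$, have an isolated Newton non-degenerate singularity at $0$, and let $Z=\{0\}$. Put $A(w)=|w|-h(w)$.
\begin{enumerate}
\item A vector $w\in\Z_{>0}^n$ is rigid if and only if
$$
A(w_0)+\sum_{j=1}^s\bigl(A(w_j)-1\bigr)\ge A(w)
$$
for every decomposition with $w_0\in\Z_{>0}^n$.
\item Suppose that $(1,\dots,1)$ is interior to the Newton polyhedron. Then $w$ is rigid if and only if $A(w')\ge A(w)$ for all $w'\in\Z_{>0}^n$ with $w'\le w$.
\item A rigid vector gives no family if its face is a vertex, $\ell$ families if its face is an edge of lattice length $\ell$, and one family otherwise.
\end{enumerate}
In particular, the number of families depends only on the Newton polyhedron, and not on the coefficients or the characteristic.
\end{cor}

A non-isolated singular locus need not be cut out by monomials. The next theorem allows any $Z$, and so covers $Z=\Sing X$ in all cases. Put $Z_w=X_w\cap p_w^{-1}(Z)$.

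\begin{thm}\label{general}
Assume that the equations are non-degenerate along $Z$. Every family of arcs centred in $Z$ is the closure of a set $N(w,V)$, with $V$ an irreducible component of $Z_w$. Such a closure fails to be a family if and only if there are a decomposition of $w$ and an irreducible component $V_0$ of $Z_{w_0}$ such that:
\begin{enumerate}
\item[(i)] $V\times\{0\}$ lies in the closure $B\subset T\times\A^s$ of
$\{(u,a)\in T\times(\Bbbk^*)^s\ |\ u\,a_1^{w_1}\cdots a_s^{w_s}\in V_0\}$;
\item[(ii)] $\delta<s+\dim V_0-\dim V$.
\end{enumerate}
\end{thm}

The proof has two steps. In the first, we try to deform an arc $t^wu(t)$ to arcs of the form
\begin{equation}\label{shape}
u(t)\,t^{w_0}(t+a_1)^{w_1}\cdots(t+a_s)^{w_s}.
\end{equation}
A count of equations in a jet scheme shows that this can be done when the defect is small. In the second step we prove the converse. An inclusion between sets of arcs gives a one-parameter deformation of an arc, called a \emph{wedge}, and this wedge has the form (\ref{shape}). A Jacobian minor has $\delta$ zeros along it. We show that each zero costs one parameter, and this bounds $\delta$.

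Section \ref{order} describes the sets $N(w,V)$. Sections \ref{jets} and \ref{wedges} contain the two steps. In Section \ref{comp} we treat hypersurfaces, including $\mathbf{E_6}$, and rational varieties with a torus action of complexity one.

Several ingredients come from earlier work. Wedges were introduced by Lejeune-Jalabert \cite{LJ}; we obtain them from valuation rings, in place of the curve selection lemma of Reguera \cite{Re}. Sets of arcs are attached to the factors of an initial form in \cite{PS}. For arcs on toric varieties and their deformations, see \cite{IK,Is1,BS}. Counting equations in jet schemes of complete intersections follows Musta\c t\u a \cite{Mu}. Weierstrass preparation of a Jacobian minor is taken from Drinfeld \cite{Dr}, and the local count in Lemma \ref{count} is a variant of one by Denef and Loeser \cite{DL}. We do not determine the essential divisors, and we do not treat degenerate equations.

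\section{Non-degenerate singularities and the order of an arc}\label{order}

From now on the equations are non-degenerate along $Z$. We regard arcs as points of the arc scheme of $U_\sigma$. Let $H$ be the set of arcs on $X$ which are centred in $Z$ and whose generic point lies in $T$. It is locally closed.

An arc with generic point in $T$ is uniquely of the form $t^wu(t)$, with $w\in\Gamma$ and $u\in T(k'[[t]])$. We call $w$ its \textbf{order}. Its centre is $p_w(u(0))$. The arcs of order $w$ form a locally closed set, which $u$ identifies with the arc space of $T$.

A monomial $\chi^m$ with $m\in\sigma^\vee\cap\Z^n$ vanishes to order $\langle m,w\rangle$ along the arc, and this number cannot drop under specialization. So if an arc of order $w'$ specializes to one of order $w$, then $w-w'\in\sigma$. We write $w'\le w$ for this relation. As $\sigma$ is strictly convex, only finitely many $w'\in\Gamma$ satisfy $w'\le w$.

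Fix $w$ such that $O_w$ meets $Z$, and put
$$
G_i(u,t)=t^{-h_i(w)}f_i(t^wu).
$$
This is a polynomial in $t$, and $G_i(u,0)=f_{i,w}(u)$. Write $u(t)=u_0+u_1t+\cdots$. The constant term of $G_i(u(t),t)$ is $f_{i,w}(u_0)$. For $l\ge1$ the coefficient of $t^l$ is
\begin{equation}\label{linear}
df_{i,w}(u_0)\cdot u_l+(\text{a function of }u_0,\dots,u_{l-1}).
\end{equation}
If $u_0\in X_w$, the $c$ linear parts are independent. Hence $N(w,V)$ is a tower of affine bundles over $V$, each with fibre $\A^d$. In particular it is irreducible. We denote its generic point by $\gamma(w,V)$.

\begin{lem}\label{reduction}
The families of arcs centred in $Z$ are the closures of those $N(w,V)$, with $V$ a component of $Z_w$, for which $\gamma(w,V)$ is not a specialization of another point of $H$.
\end{lem}

\begin{proof}
At the generic point of an arc of $H$, the equations $f_i$ have rank $c$, so $X$ is smooth there. Conversely, take an arc whose generic point is a smooth point of $X$. By the implicit function theorem over $k'((t))$, it can be moved off the nowhere dense subset $X\setminus T$ by a change of arbitrarily high order in $t$. Thus $H$ is open and dense in the space whose components are the families.

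Finally, $H$ is the union of the irreducible sets $N(w,V)$, with $V$ a component of $Z_w$. So the generic point of a component of $H$ is one of the $\gamma(w,V)$.
\end{proof}

\noindent\textbf{Notation.} In Sections \ref{jets} and \ref{wedges} we fix $w$ and a component $V$ of $Z_w$, and write $\gamma=\gamma(w,V)$. We split the coordinates of $T$ as $u=(u',u'')$, with $d$ coordinates in $u'$ and $c$ in $u''$, so that
\begin{equation}\label{minor}
\det\bigl(\partial f_{i,w}/\partial u''\bigr)\ne0\quad\text{at the generic point of }V.
\end{equation}

\section{The space of jets attached to a decomposition}\label{jets}

\subsection{The equations}

Fix a decomposition $w=w_0+\dots+w_s$. Put $\delta_i=h_i(w)-\sum_jh_i(w_j)$, so that $\delta_i\ge0$ and $\delta=\sum\delta_i$. Since all $w_j$ lie in $\sigma$, the formula $\mu(u,z)=u\,z_0^{w_0}\cdots z_s^{w_s}$ defines a morphism
$$
\mu:T\times\A^{s+1}\longrightarrow U_\sigma ,
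$$
and $\mu(u,0,\dots,0)=p_w(u)$. The functions
$$
F_i(u,z)=\frac{f_i(u\,z_0^{w_0}\cdots z_s^{w_s})}{z_0^{h_i(w_0)}\cdots z_s^{h_i(w_s)}}
$$
are regular on $T\times\A^{s+1}$. For $a=(a_1,\dots,a_s)$, put
$$
\Phi_i(u,t,a)=F_i(u,t,t+a_1,\dots,t+a_s),\qquad \Delta=\det\bigl(\partial\Phi_i/\partial u''\bigr).
$$
The arc (\ref{shape}) lies on $X$ if and only if $\Phi_i(u(t),t,a)=0$ for all $i$. Its centre is $\mu(u(0),0,a)$, and its order is $w_0+\sum_{a_j=0}w_j$. For $a=0$ we have
\begin{equation}\label{azero}
\Phi_i(u,t,0)=t^{\delta_i}G_i(u,t).
\end{equation}
By (\ref{minor}) and (\ref{azero}), the minor $\Delta$ has order exactly $\delta$ along $\gamma$.

\subsection{A criterion for inclusion}

\begin{prop}\label{inclusion}
Let $B\subset T\times\A^s$ be an irreducible closed set containing $V\times\{0\}$. Suppose that all $\Phi_i(u,0,a)$ vanish on $B$, and that $\mu(u,0,a)\in Z$ for $(u,a)\in B$. If
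$$
\dim B>\dim V+\delta ,
$$
then $\gamma$ is a specialization of another point of $H$.
\end{prop}

\begin{proof}
Let $\Omega$ be an open neighbourhood of $\gamma$ defined by a condition on arcs modulo $t^{q_0}$, with $q_0\ge1$. Such sets form a basis of neighbourhoods. Take $q\ge q_0+2\delta$.

Consider the pairs consisting of $a\in\A^s$ and a jet $u=u_0+\dots+u_{q-1}t^{q-1}$, subject to $(u_0,a)\in B$. They form the variety $B\times\A^{n(q-1)}$. Let $M$ be the subset where
$$
\Phi_i(u(t),t,a)\equiv0\pmod{t^q},\qquad i=1,\dots,c .
$$
The constant terms vanish by hypothesis, so $M$ is given by $c(q-1)$ equations. Every component of $M$ therefore has dimension at least $\dim B+d(q-1)$. The arc $\gamma$, with $a=0$, defines a point of $M$. Let $\zeta$ be the generic point of a component through it.

We claim that $a\ne0$ at $\zeta$. Otherwise (\ref{azero}) gives $G_i\equiv0$ modulo $t^{q-\delta_i}$ at $\zeta$, so $u_0\in X_w$. Also $p_w(u_0)\in Z$, so $u_0\in Z_w$. Since $u_0$ specializes to the generic point of the component $V$, it lies in $V$. By (\ref{linear}), the vectors $u_1,\dots,u_{q-1}$ satisfy $\sum_i(q-1-\delta_i)$ independent equations. So the closure of $\zeta$ has dimension at most $\dim V+d(q-1)+\delta$. This contradicts the lower bound, and proves the claim.

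The order of $\Delta$ at $\zeta$ is at most $\delta$, and $q>2\delta$. By Hensel's lemma there is an exact solution of $\Phi_1=\dots=\Phi_c=0$ over the residue field of $\zeta$, with the same $a$, which agrees with the jet $u$ modulo $t^{q-\delta}$. The corresponding arc (\ref{shape}) lies in $H\cap\Omega$. Its order $w'$ satisfies $w'\le w$ and $w'\ne w$, because $a\ne0$.

Thus $\gamma$ lies in the closure of the union of the finitely many sets $N(w',V')$, with $w'$ as above and $V'$ a component of $Z_{w'}$. Hence it lies in the closure of one of them.
\end{proof}

\section{Wedges and proof of the main theorems}\label{wedges}

In \S\ref{factor} and \S\ref{param} we assume that $\gamma$ is a specialization of a point $\gamma'\ne\gamma$ of $H$. The order of $\gamma'$ is not $w$, since $V$ is a component of $Z_w$.

\subsection{Factorization of a wedge}\label{factor}

\begin{lem}\label{wedge}
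There exist an algebraically closed field $K\supset\Bbbk$, complete for a non-trivial real valuation which is trivial on $\Bbbk$, and a decomposition of $w$, with the following property. Let $\OO$ be the valuation ring of $K$ and $\m$ its maximal ideal. There are $u(t)\in T(\OO[[t]])$ and distinct non-zero $a_1,\dots,a_s\in\m$ such that the arc (\ref{shape}) over $K$ lies in $H$, and its reduction modulo $\m$ is $\gamma$.
\end{lem}

\begin{proof}
Like any specialization in a scheme, ours is realized by a morphism from the spectrum of a valuation ring $R\supset\Bbbk$ with algebraically closed fraction field. The generic point goes to $\gamma'$ and the closed point to $\gamma$. As $H$ is locally closed, every point goes into $H$.

Choose a lattice point $m$ in the interior of $\sigma^\vee$, and put $e=\langle m,w\rangle$. An order $w'\le w$ equals $w$ if and only if $\langle m,w'\rangle=e$. The monomial $\chi^m$ gives a series in $R[[t]]$. Its first $e$ coefficients generate a non-zero proper ideal, which is principal, say $(\rho)$. Let $\mathfrak q$ be the smallest prime containing $\rho$, and let $\mathfrak p$ be the largest prime not containing it. The arc at $\mathfrak q$ has order $w$ and specializes to $\gamma$, so it is $\gamma$. The arc at $\mathfrak p$ has an order $w_0\ne w$.

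Let $\OO$ be the completion of the rank one valuation ring $R_{\mathfrak q}/\mathfrak pR_{\mathfrak q}$. Its fraction field $K$ is algebraically closed. We obtain a wedge $\Spec\OO[[t]]\to U_\sigma$ whose reduction is $\gamma$ and whose arc over $K$ has order $w_0$.

Now let $m\in\sigma^\vee\cap\Z^n$ be arbitrary. The series in $\OO[[t]]$ given by $\chi^m$ has non-zero reduction. By Weierstrass preparation it is, uniquely, a unit times a monic polynomial of degree $\langle m,w\rangle$ with roots in $\m$. The multiplicity of a given root is an additive, non-negative function of $m$, so it is given by a vector of $\Gamma$. At $t=0$ this vector is $w_0$. As the monoid $\sigma^\vee\cap\Z^n$ is finitely generated, finitely many non-zero roots occur. Call them $-a_1,\dots,-a_s$, with vectors $w_1,\dots,w_s$. Comparing degrees gives $w=\sum w_j$, and so $s\ge1$. The units depend multiplicatively on $m$ and define $u(t)$.
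\end{proof}

We use the notation of Section \ref{jets} for this decomposition, and write $\kappa=\OO/\m$. We have $\Phi_i(u(t),t,a)=0$ in $\OO[[t]]$. Any series in $\OO[[t]]$ can be evaluated at a point $b\in\m$ and expanded in powers of $t-b$.

\begin{lem}\label{rank}
For every $b\in\m$, the matrix $(\partial\Phi_i/\partial u)$ has rank $c$ at $(u(b),b,a)$.
\end{lem}

\begin{proof}
Put $z=(b,b+a_1,\dots,b+a_s)$. All $z_j$ lie in $\m$, and at most one of them is zero. If $f_i=\sum c_{im}\chi^m$, the coefficient of $\chi^m$ in $F_i(\,\cdot\,,z)$ is
$$
c_{im}\prod_jz_j^{\langle m,w_j\rangle-h_i(w_j)} .
$$
Let $\lambda_j>0$ be the valuation of $z_j$ if $z_j\neq0$, and a sufficiently large number if $z_j=0$. Put $v=\sum\lambda_jw_j$. The coefficients above are not all zero, and those of least valuation belong exactly to the monomials of $f_{i,v}$.

The conditions on $(\lambda_j)$ which prescribe these initial forms are linear equalities and inequalities with integer coefficients. So the same initial forms arise from positive integers $\lambda_j$, and we may take $v\in\Gamma$. The vectors $v$ and $w$ lie in the relative interior of the same face of $\sigma$. Hence $O_v=O_w$, and the non-degeneracy condition holds for $v$.

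Since $\kappa^*$ is divisible, the reduction map $\OO^*\to\kappa^*$ extends to a homomorphism $\psi:K^*\to\kappa^*$. Put $\theta=\prod_{z_j\ne0}\psi(z_j)^{w_j}\in T(\kappa)$. Divide $F_i(\,\cdot\,,z)$ by a coefficient of least valuation and reduce modulo $\m$. The result is a non-zero multiple of the function $y\mapsto f_{i,v}(\theta y)$. These $c$ functions vanish at the reduction of $u(b)$, so their differentials are independent there. The lemma follows.
\end{proof}

\subsection{Counting parameters}\label{param}

The series $\Delta(u(t),t,a)\in\OO[[t]]$ has order $\delta$ modulo $\m$. By Weierstrass preparation,
$$
\Delta(u(t),t,a)=(\text{unit})\cdot\prod_{b\in P}(t-b)^{e_b},\qquad\sum_{b\in P}e_b=\delta .
$$
Here $P\subset\m$ consists of $0$ and of the roots, so that $e_0\ge0$, and $e_b\ge1$ for $b\ne0$. Fix $q>2\delta$. For $b\in P$, let $L_b\subset K$ be the field generated over $\Bbbk(a,b)$ by the coefficients of $u'(t)$ modulo $(t-b)^q$, expanded in powers of $t-b$.

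\begin{lem}\label{count}
Let $\beta=\trdeg_\Bbbk\Bbbk(a,u(0))$. Then
$$
\trdeg_\Bbbk L_0\le\beta+d(q-1)-e_0,\qquad
\trdeg_{\Bbbk(a)}L_b\le dq-e_b\quad(b\ne0).
$$
\end{lem}

\begin{proof}
Put $\tau=t-b$ and $\beta_b=\trdeg_{\Bbbk(a)}\Bbbk(a,b,u(b))$. We first show that
\begin{equation}\label{local}
\trdeg_{\Bbbk(a)}L_b\le\beta_b+d(q-1)-e_b .
\end{equation}
Along $u$, the square matrix $(\partial\Phi_i/\partial u'')$ has entries in $K[[\tau]]$ and determinant of order $e_b$. By the Smith normal form, its kernel on $(K[\tau]/\tau^q)^c$ is a $K$-vector space of dimension $e_b$, whose elements are divisible by $\tau^{q-e_b}$. Let $y$ be the generic element of this kernel, defined over a purely transcendental extension of $K$. Since $2(q-e_b)\ge q$, the jet
$$
\tilde u=(u',u''+y)\pmod{\tau^q}
$$
solves the equations $\Phi_i\equiv0$ modulo $\tau^q$. Its constant term is $u(b)$.

Let $L'$ be the field generated over $\Bbbk(a,b)$ by the coefficients of $\tilde u$. By Lemma \ref{rank}, each coefficient of $\tilde u$ after the constant term satisfies $c$ independent affine-linear equations over the field generated by $a$, $b$ and the earlier coefficients. Hence
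$$
\trdeg_{\Bbbk(a)}L'\le\beta_b+d(q-1).
$$
On the other hand $L_b\subset L'\cap K$, so $\trdeg_{L_b}L'\ge\trdeg_K KL'=e_b$. This proves (\ref{local}). The case $b=0$ is the first inequality of the lemma.

Let $b\ne0$. It remains to show that $\beta_b\le d$. Over $\Bbbk(a)$, let $Y\subset T\times\A^1$ be the locus where all $\Phi_i(u,t,a)$ vanish and $(\partial\Phi_i/\partial u)$ has rank $c$. It is smooth of dimension $d+1$, and it contains $(u(b),b)$. The function $\Delta$ vanishes at this point. It does not vanish identically on the component of $Y$ through this point, because it is non-zero along the formal curve $(u(b+\tau),b+\tau)$. So $(u(b),b)$ lies in a subvariety of dimension at most $d$ over $\Bbbk(a)$.
\end{proof}

\begin{prop}\label{bound}
We have $\trdeg_\Bbbk\Bbbk(a,u(0))>\dim V+\delta$.
\end{prop}

\begin{proof}
Let $r$ be the number of elements of $P$, and let $L\subset K$ be the compositum of the fields $L_b$. Adding the inequalities of Lemma \ref{count} gives
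\begin{equation}\label{upper}
\trdeg_\Bbbk L\le\beta+d(rq-1)-\delta .
\end{equation}

Apply Weierstrass division by $Q=\prod_{b\in P}(t-b)^q$ to the $d$ coordinates of $u'(t)$. The remainders are polynomials of degree less than $rq$ with coefficients in $\OO$. By the Chinese remainder theorem, they are determined by the expansions of $u'$ modulo the $(t-b)^q$. So their coefficients lie in $L$.

Modulo $\m$, the polynomial $Q$ becomes $t^{rq}$. Write $\gamma=t^w\bar u(t)$. Then the remainders become $\bar u'(t)$ modulo $t^{rq}$, and the residue field of $L$ contains the coordinates of $\bar u'_0,\dots,\bar u'_{rq-1}$.

By (\ref{minor}), the projection $u\mapsto u'$ is \'etale on $X_w$ at the generic point of $V$. So $\bar u'_0$ has transcendence degree $\dim V$. By (\ref{linear}), for $l\ge1$ the $d$ coordinates of $\bar u'_l$ are algebraically independent over the earlier coefficients. Hence the residue field of $L$ has transcendence degree at least $\dim V+d(rq-1)$ over $\Bbbk$.

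Finally, $L$ contains the non-zero element $a_1\in\m$. Elements with algebraically independent residues remain algebraically independent when $a_1$ is adjoined. Therefore
$$
\trdeg_\Bbbk L\ge\dim V+d(rq-1)+1 .
$$
Comparing with (\ref{upper}) gives the result.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{general}]
We use Lemma \ref{reduction}. The set $B$ in (i) is irreducible of dimension $s+\dim V_0$. So (ii) says that $\dim B>\dim V+\delta$.

Suppose that (i) and (ii) hold. For $a\in(\Bbbk^*)^s$, put $y=u\,a_1^{w_1}\cdots a_s^{w_s}$. Then $\mu(u,0,a)=p_{w_0}(y)$, and $\Phi_i(u,0,a)$ is a non-zero multiple of $f_{i,w_0}(y)$. Since $V_0\subset Z_{w_0}$, the two closed conditions of Proposition \ref{inclusion} hold on a dense subset of $B$, and hence on $B$. So the closure of $N(w,V)$ is not a family.

Conversely, suppose that it is not a family, and take the wedge of Lemma \ref{wedge}. Its arc over $K$ lies in $H$. It has order $w_0$ and leading coefficient $u(0)a_1^{w_1}\cdots a_s^{w_s}$. This point therefore lies in a component $V_0$ of $Z_{w_0}$, and $(u(0),a)$ is a point of the corresponding set $B$. Its reduction modulo $\m$ is the generic point of $V\times\{0\}$, which proves (i). Since $\dim B\ge\trdeg_\Bbbk\Bbbk(a,u(0))$, Proposition \ref{bound} proves (ii).
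\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $Z_w=X_w$ for $w\in\Lambda$, and $Z_w$ is empty otherwise. All components of these sets have dimension $d$. If the closure of $N(w,V)$ is not a family, Theorem \ref{general} gives a decomposition with $w_0\in\Lambda$ and $\delta<s$.

Conversely, take such a decomposition. By (\ref{azero}), the $c$ functions $\Phi_i(u,0,a)$ vanish on $V\times\{0\}$. Let $B$ be a component of their zero set in $T\times\A^s$ which contains $V\times\{0\}$. Then
$$
\dim B\ge d+s>\dim V+\delta .
$$
Moreover $\mu(u,0,a)$ always lies in the closure of $O_{w_0}$, and so in $Z$. Proposition \ref{inclusion} applies.
\end{proof}

\begin{rek}
Theorem \ref{main} is a finite procedure. Subdivide $\sigma$ into rational cones on which $h$ is linear. A decomposition inside one such cone $C$ has defect $0$. So a rigid vector of $C$ is one of the finitely many minimal generators of the ideal $\Lambda\cap C$ in the monoid $C\cap\Z^n$. Each of these has finitely many decompositions.
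\end{rek}

\section{Computations: hypersurfaces, $\mathbf{E_6}$ and torus actions}\label{comp}

\subsection{Isolated hypersurface singularities}

\begin{proof}[Proof of Corollary \ref{hyp}]
The germ $\{f=0\}$ is normal and singular, so it contains no coordinate hyperplane and agrees with the germ of $X$. We have $\Lambda=\Z_{>0}^n$. Since $|w|$ is additive, $\delta=\sum_jA(w_j)-A(w)$. This gives 1.

Each vector $\epsilon$ of the standard basis has $A(\epsilon)=1$. If $w'\in\Lambda$, $w'\le w$ and $A(w')<A(w)$, we write $w-w'$ as a sum of such vectors and see that $w$ is not rigid. This holds for any Newton polyhedron. Under the hypothesis of 2, we have $A\ge1$ on $\Gamma\setminus\{0\}$. So a decomposition which violates 1 has $A(w_0)<A(w)$. This proves 2.

For 3 we count the components of $X_w$. A monomial has no zeros in $T$. On an edge of lattice length $\ell$, the form $f_w$ is a monomial times a polynomial of degree $\ell$ in one primitive Laurent monomial. The roots of this polynomial are non-zero, and they are simple by non-degeneracy. So there are $\ell$ components.

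Suppose that the face has dimension $e\ge2$. Then $X_w$ is the product of a torus and a hypersurface in $(\Bbbk^*)^e$. Take the closure of this hypersurface in a toric resolution of the projective toric variety of the face. It is smooth by non-degeneracy. It is also the inverse image of an ample divisor under a map with connected fibres, so it is connected. Hence it is irreducible.
\end{proof}

\begin{rek}
Non-degeneracy cannot be dropped. Over $\mathbb C$, the polynomials $x^3+y^3+z^3$ and $x^3+y^3+z^3-3xyz+x^4$ have the same Newton polyhedron. In both cases one blow-up gives the minimal resolution. The exceptional curve is a smooth cubic in the first case and a triangle in the second. By \cite{FP}, the numbers of families are one and three.
\end{rek}

\subsection{Brieskorn--Pham singularities and $\mathbf{E_6}$}

Let $f=x_1^{\alpha_1}+\dots+x_n^{\alpha_n}$, where $n\ge3$ and the integers $\alpha_i\ge2$ are invertible in $\Bbbk$. For $m\ge1$ put
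$$
w(m)=\bigl(\lceil m/\alpha_1\rceil,\dots,\lceil m/\alpha_n\rceil\bigr),\qquad \varphi(m)=|w(m)|-m .
$$
Let $\nu(m)$ be $0$ if at most one exponent divides $m$, let it be $\gcd(\alpha_i,\alpha_j)$ if exactly two exponents $\alpha_i,\alpha_j$ do, and let it be $1$ if at least three do.

\begin{cor}\label{BP}
Every family of arcs through the origin has order $w(m)$ for some $m$ with $\nu(m)>0$. Such an $m$ gives no family if there are positive integers $m_0,\dots,m_l$, with $l\ge0$, such that
\begin{equation}\label{BPcond}
\sum_jw(m_j)\le w(m)\qquad\text{and}\qquad\sum_j\bigl(\varphi(m_j)-1\bigr)<\varphi(m)-1 .
\end{equation}
Otherwise it gives exactly $\nu(m)$ families. If $\sum1/\alpha_i>1$, the second case occurs if and only if $\varphi(m')\ge\varphi(m)$ for $1\le m'\le m$.
\end{cor}

\begin{proof}
Let $w\in\Z_{>0}^n$ and $m=h(w)$. Then
\begin{equation}\label{BPid}
w\ge w(m),\qquad h(w(m))=m,\qquad A(w)=\varphi(m)+|w-w(m)| .
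\end{equation}
So a rigid $w$ equals $w(m)$, and $X_w$ then has $\nu(m)$ components.

For every $m'\ge1$ we have $A(w(m'))\le\varphi(m')$. Given (\ref{BPcond}), complete the vectors $w(m_j)$ with standard basis vectors to a decomposition of $w(m)$. It violates Corollary \ref{hyp}(1). Conversely, take a decomposition which violates it. Discard the summands with a zero coordinate, which have $A\ge1$, and put $m_j=h(w_j)$ for the others. Then (\ref{BPcond}) follows from (\ref{BPid}).

If $\sum1/\alpha_i>1$, then $\varphi\ge1$. So (\ref{BPcond}) implies $m_0\le m$ and $\varphi(m_0)<\varphi(m)$. The converse is the case $l=0$.
\end{proof}

In the examples, $\Bbbk$ has characteristic $0$.

\begin{ex}
The singularity $\mathbf{E_6}$ is $x^4+y^3+z^2=0$. Here $\varphi(2)=1$ and $\varphi(m)\ge m/12$. So the families come from the integers $m\le12$ with $\nu(m)>0$ and $\varphi(m)=1$. The integers $m\le 12$ with $\nu(m)>0$ are the following.
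$$
\begin{array}{c|cccc}
m&4&6&8&12\\ \hline
w(m)&(1,2,2)&(2,2,3)&(2,3,4)&(3,4,6)\\
\varphi(m)&1&1&1&1\\
\nu(m)&2&1&2&1
\end{array}
$$
There are six families, one for each exceptional curve of the minimal resolution. This is the main theorem of \cite{PS}.
\end{ex}

\begin{ex}
For the exponents $(3,3,3,3,6)$ we have $\varphi(3)=2$ and $\varphi(m)\ge m/2$, so only $m=3$ contributes. For $(2,2,2,5)$ we have $\varphi(2)=2$ and $\varphi(m)\ge7m/10$, so only $m=2$ contributes. In both cases there is one family. These are the counterexamples of \cite{IK} and \cite{JK}, each of which has two essential divisors.
\end{ex}

\begin{ex}
Let $f=x^3+y^3+z_1^{3\ell}+\dots+z_r^{3\ell}$, with $\ell\ge1$ and $r\ge\ell+2$. For $1\le j\le\ell$ and $i=0,1,2$ we have $\varphi(3j-i)=r-j+i$. Also $\varphi(m+3\ell)=\varphi(m)+r-\ell$. So the families come from $m=3,6,\dots,3\ell$, and there are $3\ell-2$ of them. The singularity is terminal, so none of them is given by \cite{dFD}. Their log discrepancies $A(w(m))$ take the $\ell$ different values $r-1,\dots,r-\ell$.
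\end{ex}

\subsection{Torus actions of complexity one}

The generality of Theorem \ref{main} also covers the rational varieties which are excluded from the theorem of \cite{BLM}.

\begin{prop}
Let $X$ be a normal affine variety with an effective action of a torus $T'$, whose field of invariant rational functions is that of $\mathbb P^1$. Then Theorem \ref{main} determines the families of arcs through $\Sing X$.
\end{prop}

\begin{proof}
Choose non-zero homogeneous generators of $\Bbbk[X]$ and of the ideal of $\Sing X$. For a suitable homogeneous multiple $g$ of their product, the open set $\{g\ne0\}$ is the product of $T'$ and the complement in $\mathbb P^1$ of the zeros of pairwise independent linear forms $\ell_0,\dots,\ell_r$, with $r\ge1$. The ratios $\ell_i/\ell_0$ embed it in $T=T'\times(\Bbbk^*)^r$, and its units are constants times monomials.

The monomials regular on $X$ are the lattice points of a rational polyhedral cone $\sigma^\vee$, which contains the exponent of $g$ in its interior. By the choice of $g$, they embed $X$ in $U_\sigma$ as a closed subvariety, and $\Sing X$ is cut out on $X$ by monomials.

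It remains to check non-degeneracy. The equations of $X\cap T$ are $r-1$ linear relations among the $\ell_i/\ell_0$, which we choose with all coefficients non-zero. Their matrix has non-zero maximal minors, because the $\ell_i$ are pairwise independent. For any $w$, all the initial forms involve the same set of columns. If there are at most $r-1$ such columns, they are independent and $X_w$ is empty. Otherwise the initial forms have rank $r-1$.
\end{proof}

\end{document}
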